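# Geometry of the Williams and Bjerknes model with growth limitation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ferreira extended the Williams and Bjerknes model by letting the division and death probabilities depend on the tumor size, so that the tumor can become quiescent. The resulting patterns have been described only by simulation. We study them rigorously on the square lattice, under the original bond rule. In the quiescent phase, as the saturation size Ω grows, the tumor converges to a Fleming–Viot process on the length scale $\sqrt{\Omega\log\Omega}$. Its interface has about $4\pi\Omega/\log\Omega$ bonds, and the distance between two cells has an explicit limit law, valid for exponentially long times. On the transition line we find the corresponding limit law and prove that the gyration radius is of order $\sqrt{n\log n}$. The main tool is a corrector that removes the size feedback from the equations of motion.

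## 1. Introduction

Competition between two cell types on a lattice is a classical description of tumor growth. In the model of Williams and Bjerknes (WB) [1], tumor cells displace normal neighbors κ times as fast as they are displaced by them. For κ > 1, Bramson and Griffeath [2] proved that a surviving tumor is compact and has a limit shape. For κ = 1 one obtains the voter model, which Cox, Durrett and Perkins [3] rescaled to super-Brownian motion.

Neither case describes a dormant tumor. Ferreira [4] therefore made the probabilities depend on the size $n$, through two parameters α and Γ. He found a transition at α = 1/2, from unlimited growth to saturation at a size Ω, and approximated the mean and variance of $n$. He studied the patterns by simulating a variant of the update rule. For α ≥ 1/2 he reported a gyration radius $R_g\sim n^\nu$, with ν between 0.52 and 0.64 depending on Γ, and a quiescent tumor that keeps spreading.

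The limit theorems known to us do not reach the quiescent phase. In two dimensions they treat perturbations of the voter rates of order $1/n$, up to logarithms [5,6], whereas the feedback here is of order $n^{-1/2}$. Fleming–Viot limits are known for superprocesses conditioned on their mass [7,8] and for populations with fast density regulation [9], but in those models cells do not exclude each other. Here only the interface is active, and it is a vanishing, fluctuating fraction of the tumor.

In this paper we prove the Fleming–Viot limit for every α in (1/2, 1) (Theorem 1). We also show that on the transition line ν = 1/2, with a logarithmic correction, for every Γ (Theorem 2). Section 2 defines the model. Sections 3 and 4 contain the estimates for the neutral and the extended models. Section 5 states and proves the results on the patterns, and Section 6 concludes.

## 2. The extended Williams and Bjerknes model

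The tumor is a finite set $A\subset\mathbb Z^2$, with indicator η and size $n$. A bond is *interfacial* if it joins a tumor cell to a normal cell, and $B$ is the number of such bonds. At each step one of them is chosen uniformly. Its normal cell becomes a tumor cell with probability $g(n)$; otherwise its tumor cell becomes normal. As in [4], with $0<\alpha<1$ and $\Gamma>0$,

$$g(n)=1-\frac{\alpha n}{\Gamma+n},\qquad \varepsilon(n):=2g(n)-1=\frac{\Gamma-(2\alpha-1)n}{\Gamma+n}. \tag{1}$$

Choosing a bond is the original WB rule. The simulations in [4] choose an interfacial cell instead. The size follows the same birth and death chain under both rules, but our geometric results concern the bond rule only.

In the proofs, steps occur at rate $B$ in a continuous time $t$. Let $c_v$ count the neighbors that disagree with $v$, let $\sigma_v=1-2\eta_v$, and let $\delta_vF$ be the change in $F$ when $v$ flips. The generator is

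$$L=L_0+\varepsilon L_1,\qquad L_0F=\tfrac12\sum_v c_v\,\delta_vF,\qquad L_1F=\tfrac12\sum_v c_v\sigma_v\,\delta_vF.$$

Put $A(\phi)=\sum_{x\in A}\phi(x)$ and $B(\phi)=\frac12\sum_vc_v\phi(v)$, so that $B(1)=B$. With Δ the lattice Laplacian,

$$\sum_vc_v\sigma_v=0,\qquad L_0A(\phi)=\tfrac12A(\Delta\phi),\qquad L_1A(\phi)=B(\phi). \tag{2}$$

Throughout, $N$ is a large reference size, $\ell=\log N$ and

$$\lambda^2=\frac{N\log N}{4\pi}.$$

A quantity is *negligible* if it is $O(N^{-p})$ for every $p$. An event holds *with overwhelming probability* (w.o.p.) if its failure has negligible probability.

## 3. Analysis of the neutral model using random walks

Let $P_s$ be the semigroup of the voter generator $L_0$. By duality [10], $P_sF(\eta)$ is the mean of $F$ at the configuration $x\mapsto\eta(X_s^x)$. Here the $X^x$ are coalescing walks that jump to each neighbor at rate 1/2.

For polynomials $F=\sum_{I\ne\emptyset}f_I\prod_{x\in I}\eta_x$ of bounded degree, set $\|F\|=\sup_v\sum_{I\ni v}|f_I|$. Then

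$$|\delta_vF|\le\|F\|,\qquad |L_1F|\le B\|F\|,\qquad \|P_sF\|\le\|F\|,\qquad \|L_iF\|\le C\|F\|. \tag{3}$$

The third bound follows from $\sum_xP(X_s^x=v)=1$, and the fourth from locality.

Let $W$ be the difference of two independent walks. It has generator Δ and kernel $p_s$. Started at a unit vector, it avoids 0 up to time $s$ with probability $q_s\sim\pi/\log s$. Define

$$D(z)=\#\{x:\eta_x\ne\eta_{x+z}\},\qquad d(s)=\sum_zp_s(z)D(z),\qquad b(s;\phi)=P_sB(\phi),\qquad b(s)=b(s;1).$$

With $\psi(\xi)=4-2\cos\xi_1-2\cos\xi_2$ and $\hat A(\xi)=A(e^{i\xi\cdot x})$,

$$2n-d(s)=2\sum_{x,y\in A}p_s(x-y)=2\int_{[-\pi,\pi]^2}|\hat A(\xi)|^2e^{-s\psi(\xi)}\frac{d\xi}{(2\pi)^2}. \tag{4}$$

In particular, $d$ is increasing.

**Lemma 1.** Let $s\ge1$, and let $|\phi|\le1$ have Lipschitz constant $\mathrm{Lip}\,\phi$.

(a) $D(z)\le C(1+|z|/\sqrt s)\,d(s)$, and $d(s)\ge c\min(n,\sqrt{ns})$.

(b) $2q_sd(s)\le b(s)\le4q_sn$. Also $b(s)\ge cB/\log(2+s)$, for all $s\ge0$.

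(c) $|b(s;\phi)-4q_sA(\phi)|\le Cq_s(2n-d(s))+Cn\sqrt s\,\mathrm{Lip}\,\phi$.

(d) $|b(s+s';\phi)-b(s;\phi)|\le Cns'/\sqrt s$ for $s'\ge0$.

*Proof.* (a) For $|z|\le\sqrt s$, average $D(z)\le D(w)+D(z-w)$ over $|w|\le\sqrt s$, and use $p_s(w)\ge c/s$ for $|w|\le2\sqrt s$. Split a longer $z$ into short pieces. Next, (4) gives $d(C_0n)\ge n$ for a large constant $C_0$. The first bound gives $d(C_0n)\le C(1+\sqrt{n/s})\,d(s)$, and the second bound follows.

(b) Start $W$ at a uniform unit vector and let τ be its hitting time of 0. Duality gives $b(s)=2E[D(W_s);\tau>s]$, and $D\le2n$. Moreover,

$$ED(W_s)=d(s)+\tfrac14d'(s)\ge d(s),\qquad E[D(W_s);\tau\le s]=E[d(s-\tau);\tau\le s]\le(1-q_s)d(s).$$

For the last claim, use $B\le Cd(s)$ when $s\ge1$, and $b(s)\ge e^{-4s}B$ otherwise.

(c) It suffices to treat $0\le\phi\le1$. A bond is interfacial only if its two walks have not met and one of them ends in $A$. Hence $b(s;\phi)\le4q_sA(\phi)+Cn\sqrt s\,\mathrm{Lip}\,\phi$. Apply this also to $1-\phi$, and subtract from the lower bound in (b).

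(d) Drive the two walks by a Poisson clock of rate 4. Given the number of rings, the sum over bonds is at most $4n$ in absolute value. The two Poisson laws differ by $O(s'/\sqrt s)$ in total variation. ∎

Cox, Merle and Perkins [5] showed that three walks with fixed starting points avoid each other up to time $t$ with probability of order $(\log t)^{-3}$. We need a weaker bound that is uniform in the starting points.

**Lemma 2.** Three independent walks at initial distances at most $\ell^{16}$ avoid each other up to time $N^{1/4}$ with probability at most $C\ell^{-2.7}$.

*Proof.* Let $a=1/100$. Suppose the distances at a large time $t$ are at most $\sqrt t\log t$. Let $J$ be the time that a pair spends together during $[t^{1+a^2},t^{1+a}]$, summed over the three pairs. The local limit theorem gives

$$EJ=(3a(1-a)+o(1))\frac{\log t}{4\pi}.$$

At a pair's first meeting in this window, the third walk is within $\sqrt t$ of it with probability $O(t^{-a^2})$, by independence. Otherwise the expected remainder of $J$ is at most $(1+3a+o(1))\log t/4\pi$. Indeed, the meeting pair contributes $1+a$, and each other pair contributes $a$, because $p_s(z)\le C/|z|^2$.

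So a meeting has probability at least $3a(1-a)/(1+3a)-o(1)>2.85a$. The window is therefore avoided with probability at most $(1+a)^{-2.85}$.

Iterate along $t_j=\exp((1+a)^j\ell^{1/20})$ up to $N^{1/4}$. The distance condition fails at some $t_j$ with probability $O(e^{-c\ell^{1/10}})$. The product of the other bounds is $O(\ell^{-2.85\cdot0.95})$. ∎

## 4. The extended model

We work in two settings.

* **(Q)** $\alpha\in(1/2,1)$ is fixed, $N=\Omega=\Gamma/(2\alpha-1)\to\infty$, and $u=n-\Omega$ satisfies $|u_0|\le K\sqrt\Omega$. Let ζ be the first time that $|u|>\ell^2\sqrt\Omega$.
* **(C)** $\alpha=1/2$, Γ is fixed, and $\delta N<n_0<N$. Let ζ be the first time that $n$ leaves this interval.

All estimates concern times before ζ and before $T=s_0\lambda^2$. Constants may depend on the fixed parameters, including $K$, δ and $s_0$, but not on the initial pattern.

### 4.1 The size of the tumor

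In (Q), let $\gamma=(2\alpha-1)/(2\alpha\Omega)$, the inverse of the crossover time of [4]. Then

$$\varepsilon=-\frac{(2\alpha-1)u}{2\alpha\Omega+u}=-\gamma u+O(u^2/\Omega^2).$$

Let $V=\cosh(u/\sqrt\Omega)$. One step from any $n\ge1$ changes $V$ on average by

$$V(\cosh\Omega^{-1/2}-1)-|\varepsilon|\sinh(\Omega^{-1/2})\,|\sinh(u/\sqrt\Omega)|\le\frac{C-V}{\Omega},$$

because $|\varepsilon|\ge c\min(|u|/\Omega,1)$. Hence, after $k$ steps from any initial size,

$$E[V(n_k);\,n_k>0]\le C+e^{-k/\Omega}V(n_0). \tag{5}$$

Since $B\le4n$, there are w.o.p. at most $C\Omega T$ steps before $T\wedge\zeta$. Thus $\zeta>T$ w.o.p., and

$$E\int_0^{T\wedge\zeta}B\,\mathbf 1\{u^2>\ell^{1/4}\Omega\}\,dt\le C\Omega Te^{-\ell^{1/8}}. \tag{6}$$

### 4.2 The corrector

In (Q), the bias adds to $A(\phi)$ the drift $\varepsilon B(\phi)$. Its absolute value integrates to order $\Omega^{3/2}$ by time $T$, while we need precision $o(\Omega)$. Following the general idea of perturbed test functions [11], we write such drifts as total derivatives plus a remainder.

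Let $t_1\le\infty$. For $t\le t_1$, let $Y_t$ be polynomials, continuous in $t$, with $|Y_t|\le B$ and $\|Y_t\|\le C$. For the pattern at time $t$, put $y(s)=P_sY_{t+s}$ if $s\le t_1-t$, and $y(s)=0$ otherwise. Define

$$\Lambda(s)=\gamma\int_0^sb(s')\,ds',\qquad \theta=\int_0^\infty e^{-\Lambda(s)}ds,\qquad h=\gamma\int_0^\infty e^{-\Lambda(s)}y(s)\,ds. \tag{7}$$

Thus $h$ averages the neutral prediction of $Y/B$ over the time the size needs to relax. Since $|y(s)|\le b(s)$, we have $|h|\le1$.

**Lemma 3.** In (Q), a flip at $v$ changes $uh$ by $\sigma_vh+O(\Omega^{-1/20})$. Moreover,

$$(\partial_t+L)(uh)=\varepsilon Y_t+\mathcal R,$$

where

$$|\mathcal R|\le C\Big(1+\frac{u^2}\Omega\Big)\Big(\frac{|Bh-Y_t|}\Omega+|L_1h|\Big)+\Omega^{-1/20}\le C\ell^5. \tag{8}$$

*Proof.* Lemma 1 gives $\Lambda(s)\ge cs^{3/2}/(\ell\sqrt\Omega)$ for $2\le s\le\Omega$, and $\Lambda(s)\ge cs/\log s$ beyond. So the range $s>\Omega^{2/5}$ is negligible in (7), both before and after a flip. Together with $b(s)\ge cB/\ell$ on the remaining range, this gives

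$$\theta\le2\Omega^{2/5},\qquad \gamma B\theta\le C\ell.$$

By (3), a flip changes $y(s)$ and $b(s)$ by $O(1)$, and $\Lambda(s)$ by $O(\gamma s)$. Taylor's formula and Fubini's theorem give

$$\delta_vh=\gamma\int_0^\infty e^{-\Lambda(s)}\big[\delta_vy(s)-h^*(s)\,\delta_vb(s)\big]ds+O(\gamma^2\theta\,\Omega^{2/5}), \tag{9}$$

where $h^*(s)=\gamma\int_s^\infty e^{\Lambda(s)-\Lambda(s')}y(s')\,ds'$ lies in $[-1,1]$. The error is bounded by $C\gamma\int e^{-\Lambda}(\gamma s+b\gamma^2s^2)\,ds$, and $\gamma\int be^{-\Lambda}s^2ds=2\int se^{-\Lambda}ds$.

Therefore $|\delta_vh|\le C\gamma\theta$. This proves the claim about jumps and shows that $|L_0h|+|L_1h|\le C\ell$.

Now rewrite (7) in the absolute time $t'=t+s$. For fixed $t'$, both $P_{t'-t}Y_{t'}$ and $P_{t'-t}B$ are annihilated by $\partial_t+L_0$. In the linearization (9), only the lower limits of integration then contribute:

$$(\partial_t+L_0)h=\gamma(Bh-Y_t)+O(\ell\,\Omega^{-3/5}).$$

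A flip changes $uh$ by $\sigma_vh+(u+\sigma_v)\delta_vh$. Summing against the flip rates,

$$(\partial_t+L)(uh)=\varepsilon Bh+u(\partial_t+L_0)h+(1+u\varepsilon)L_1h+\varepsilon L_0h.$$

Hence

$$\mathcal R=(\varepsilon+\gamma u)(Bh-Y_t)+(1+u\varepsilon)L_1h+O(\ell^3\Omega^{-1/10}),$$

which gives (8). ∎

### 4.3 Comparison with the neutral model

Put $T_1=N\ell^{-20}$.

**Lemma 4.** In both settings, each of the following holds w.o.p. on $\{t_1<\zeta\}$, for fixed $t_1\le T$.

(a) If $\deg F\le3$, $\|F\|\le C$ and $1\le S\le\min(N,t_1)$, then

$$|F(A_{t_1})-P_SF(A_{t_1-S})|\le C\ell^5\sqrt{NS}.$$

(b) If $t_1\ge T_1$, then $N\ell^{-12}\le B_{t_1}\le CN/\ell$.

*Proof.* Normalize $\|F\|\le1$. On $[t_1-S,t_1]$, the process $Z_t=P_{t_1-t}F(A_t)$ has drift $\varepsilon Y_t$, where $Y_t=L_1P_{t_1-t}F$. In (C) this drift is bounded. In (Q), Lemma 3 shows that $Z-uh$ has drift $O(\ell^5)$.

In both cases the jumps are bounded and occur at rate $B$. Let $\Theta\ge\ell^2$. By Bernstein's inequality for martingales, w.o.p.

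$$|Z_t-Z_{t_1-S}|\le C\big(\ell^2\sqrt N+\ell^5S+\ell\sqrt\Theta\big)\quad\text{as long as}\quad\int_{t_1-S}^tB\le\Theta. \tag{10}$$

Taking $\Theta=CNS$ proves (a). With $F=B$ and $S=T_1$, Lemma 1(b) then gives the upper bound in (b).

For the lower bound, the initial value $z=Z_{t_1-T_1}$ is at least $cN\ell^{-11}$ by Lemma 1. Until $Z$ exceeds $2z$, Lemma 1(b) gives $B_t\le C\ell Z_t\le C\ell z$. We may therefore take $\Theta=C\ell zT_1$. The right side of (10) is then $o(z)$. So $Z$ stays in $[z/2,2z]$, and its final value is $B_{t_1}$. ∎

### 4.4 The remainder for α > 1/2

For linear observables, the symmetry between the two cell types makes $\mathcal R$ much smaller than the bound $C\ell^5$.

**Lemma 5.** In (Q), take $Y=B(\phi)$ and $t_1=\infty$, where $|\phi|\le1$ and $\mathrm{Lip}\,\phi\le\Omega^{-1/3}$. For fixed $t\in[T_1,T]$, w.o.p.

$$h=\frac{B(\phi)}B+O(\Omega^{-1/20}),\qquad |L_1h|\le C\ell^{-3/2}.$$

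Consequently $E\int_0^{T\wedge\zeta}|\mathcal R|\,dt\le C\Omega\ell^{-1/4}$.

*Proof.* By Lemmas 4(b) and 1(b), only $s\le\ell^{15}$ matters in (7) and (9). Put $T_2=\Omega^{1/4}$, and let primes refer to the pattern at time $t-T_2$.

We apply Lemma 4(a), with $S=T_2$, to $P_sB(\phi)$ and $L_1P_sB(\phi)$, and also with φ replaced by 1. Their $s$-derivatives are $O(\Omega)$. A union bound over a grid therefore makes the estimates uniform in $s\le\ell^{15}$.

With Lemma 1(d), we obtain

$$b(s;\phi)=b'(T_2;\phi)+O(\Omega^{9/10})=B(\phi)+O(\Omega^{9/10}),$$

and likewise for $b(s)$. This gives the formula for $h$, and also $\gamma B\theta\le C$. By (9), it remains to prove

$$|L_1P_sB(\phi)|\le CB\ell^{-3/2}, \tag{11}$$

which includes the case $\phi=1$.

By duality,

$$P_sB(\phi)=\sum_{z\ne0}m_z\sum_x\phi_z(x)\mathbf 1\{\eta_x\ne\eta_{x+z}\},$$

where $m_z\ge0$, $\sum m_z\le2$, and each $\phi_z$ is an average of translates of φ. The weight of $|z|>\ell^{16}$ is negligible. Also

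$$L_1\mathbf 1\{\eta_x\ne\eta_{x+z}\}=\tfrac12c_x\sigma_{x+z}+\tfrac12c_{x+z}\sigma_x.$$

Up to a negligible term, $L_1P_sB(\phi)$ is thus a combination, with bounded total weight, of polynomials

$$G=\sum_x\tilde\phi(x)\,\mathbf 1\{\eta_x\ne\eta_{x+e}\}\,\sigma_{x+z}.$$

Here $|e|=1$, $0<|z|\le\ell^{16}$, and $\tilde\phi$ obeys the same bounds as φ.

To evaluate $P_{T_2}G(A')$, run three coalescing walks from $0,e,z$ for time $T_2$, and use their translates for every $x$. Call their endpoints $x_1,x_2,x_3$. There are three cases.

* If $x_1=x_2$, the sum vanishes.
* If $x_3=x_1\ne x_2$, the summand is $\tilde\phi(x)[\eta'(x+x_2)-\eta'(x+x_1)]$. The sum is at most $n'\Omega^{-1/3}|x_1-x_2|$ in absolute value, so this case contributes $O(\Omega^{19/24})$. The case $x_3=x_2$ is the same.
* If the endpoints are distinct, the absolute value of the sum is at most $D'(x_1-x_2)\le Cd'(T_2)(1+|x_1-x_2|/\sqrt{T_2})$. Truncate the last factor at $\ell^{1/10}$ and use Lemma 2. The contribution is at most $Cd'(T_2)\ell^{-2.6}$.

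By Lemma 1(b), $d'(T_2)\le C\ell\,b'(T_2)\le C\ell B$. Since $B\ge\Omega\ell^{-12}$, the powers of Ω below 1 can be absorbed, and (11) follows.

Finally, integrate (8). Times before $T_1$ contribute $O(\ell^5T_1)$. Later times with $u^2\le\ell^{1/4}\Omega$ contribute $O(\ell^{-5/4}T)$. The other times contribute $O(\ell^{17}Te^{-\ell^{1/8}})$, by (6) and Lemma 4(b). ∎

Set $\tilde A(\phi)=A(\phi)-uh$ in (Q). In (C), set $\tilde A=A$, $h=0$ and $\mathcal R=-\varepsilon B(\phi)$. By (2) and Lemma 3,

$$d\tilde A(\phi)=\tfrac12A(\Delta\phi)\,dt-\mathcal R\,dt+dM, \tag{12}$$

where $M$ is a martingale with jumps $\sigma_v(\phi(v)-h)+o(1)$.

Lemma 4(b) gives $E\int_0^{T\wedge\zeta}B\,dt\le CN^2$. Hence $E\int_0^{T\wedge\zeta}|\mathcal R|\,dt$ is $O(N)$ in (C), and it is $o(N)$ in (Q).

### 4.5 The interface

**Lemma 6.** In both settings, if $|\phi|\le1$ and $\mathrm{Lip}\,\phi\le C/\lambda$, then

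$$E\int_0^{T\wedge\zeta}\Big|B_t(\phi)-\frac{4\pi}\ell A_t(\phi)\Big|\,dt=o(N^2).$$

*Proof.* We first show that the tumor is sparse on the scale $\sqrt{T_1}$. For $|\xi|\le N^{-1/3}$, apply Itô's formula to $|\tilde A(e^{i\xi\cdot x})|^2$, using (12) for the real and imaginary parts.

The boundary terms, the remainder term and the quadratic variation all have mean $O(N^2)$. The Laplacian term is $-\psi|\hat A|^2+O(\psi\ell^2N^{3/2})$. Therefore

$$\frac1TE\int_0^{T\wedge\zeta}|\hat A_t(\xi)|^2dt\le C\min\Big(N^2,\frac N{\ell\,\psi(\xi)}\Big)+C\ell^2N^{3/2}.$$

Insert this in (4) with $s=T_1$. Larger frequencies are negligible, and we obtain

$$\frac1TE\int_0^{T\wedge\zeta}\big(2n_t-d_t(T_1)\big)\,dt\le C\frac{N\log\ell}\ell=o(N). \tag{13}$$

For $t\ge T_1$, Lemmas 4(a) and 1(c) give, w.o.p.,

$$B_t(\phi)=4q_{T_1}A_{t-T_1}(\phi)+O\Big(\frac{2n_{t-T_1}-d_{t-T_1}(T_1)}\ell\Big)+O(N\ell^{-5}).$$

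Lemma 4(a) also gives $A_t(\phi)=A_{t-T_1}(\phi)+O(N\ell^{-5})$. Now use (13) and $q_{T_1}\sim\pi/\ell$. Times before $T_1$ contribute $O(NT_1)$. ∎

## 5. Geometrical patterns

Let $\mu=n^{-1}\sum_{x\in A}\delta_{x/\lambda}$, and write $\mu^k$ for its value after $k$ steps. Let $X_1,X_2,\dots$ be cells drawn independently and uniformly from the tumor. The gyration radius is given by $R_g^2=\frac12E[|X_1-X_2|^2\mid A]$.

### 5.1 Limited growth

The Brownian Fleming–Viot process [12,13] is the unique process of probability measures $m_s$ on $\mathbb R^2$ with the following property. For smooth bounded $f$ with bounded derivatives, $m_s(f)-\frac12\int_0^sm(\Delta f)$ is a continuous martingale with bracket $\int_0^s[m(f^2)-m(f)^2]$.

Samples from it are described by Kingman's coalescent, in which each pair of lineages merges at rate 1, with independent Brownian motions along the branches [13]. Let $Z_1,\dots,Z_j$ be the positions of the leaves of such a tree, run back to its root.

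**Theorem 1.** Fix $\alpha\in(1/2,1)$, let $\Omega\to\infty$, and put $\lambda^2=\Omega\log\Omega/4\pi$.

(a) Suppose $n_0=\Omega+O(\sqrt\Omega)$ and $\mu^0\to m_0$ weakly. Then $(\mu^{\lfloor s\Omega^2\rfloor})_{s\ge0}$ converges in law, in Skorokhod space, to the Fleming–Viot process started from $m_0$.

(b) Suppose $n_0=\Omega+O(\sqrt\Omega)$. For each $s>0$, the average of $|B\log\Omega/(4\pi\Omega)-1|$ over the first $s\Omega^2$ steps tends to 0 in probability.

(c) There is $c_\alpha>0$ with the following property. Start from one cell, and observe the tumor at a step $k$ with $k/\Omega^2\to\infty$ and $k\le e^{c_\alpha\Omega}$. The tumor is alive with probability tending to 1, and for every $j$,

$$\lambda^{-1}(X_i-X_1)_{i\le j}\ \Longrightarrow\ (Z_i-Z_1)_{i\le j}.$$

In particular, the limit law of $(X_2-X_1)/\lambda$ has density $K_0(|z|)/2\pi$, where $K_0$ is the modified Bessel function.

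*Proof.* Take $\phi=f(\cdot/\lambda)$ and $t=s\lambda^2$, and divide (12) by Ω. We have $\tilde A(\phi)/\Omega=\mu(f)+o(1)$. The drift is $\frac12\mu(\Delta f)\,ds$ up to $o(1)$, the remainder vanishes by Lemma 5, and the jumps are $O(1/\Omega)$.

By Lemmas 5 and 6, the bracket of $M/\Omega$ is

$$\Omega^{-2}\int\Big[B(\phi^2)-\frac{B(\phi)^2}B\Big]dt+o(1)=\int\big[\mu(f^2)-\mu(f)^2\big]ds+o(1). \tag{14}$$

Hence $\mu(f)$ is tight, with continuous limits, uniformly over initial patterns.

On the one-point compactification of the plane, every limit point solves the Fleming–Viot martingale problem. No mass escapes to infinity: apply Doob's inequality to a smooth cutoff of the exterior of a large disc.

By Lemma 6 with $\phi=1$, the number of steps up to time $s\lambda^2$ is $s\Omega^2+o(\Omega^2)$. This proves (a). The same lemma, with the upper bound in Lemma 4(b), proves (b).

For (c), note that $\varepsilon\ge c$ when $n\le\Omega/2$, and that $1-g(1)=O(1/\Omega)$. The chain therefore dies before reaching $\lfloor\Omega/2\rfloor$ with probability $O(1/\Omega)$. Each excursion below that level ends in death with probability at most $e^{-c\Omega}$. This gives survival up to step $e^{c_\alpha\Omega}$. By (5), $u/\sqrt\Omega$ is tight at step $k-s\Omega^2$ for each fixed $s$.

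Restart from that step and take $f=e^{i\xi\cdot x}$. By (12), (14) and Itô's formula, $w(s)=E|\mu(f)|^2$ satisfies

$$w(s)=w(0)+\int_0^s\big[1-(1+|\xi|^2)w\big]ds'+o(1),$$

uniformly over initial patterns. Letting $\Omega\to\infty$ and then $s\to\infty$, we get $E|\mu^k(f)|^2\to(1+|\xi|^2)^{-1}$. This is the characteristic function of the stated density.

The same conclusion holds at step $k-s\Omega^2$. So the measure at that step, recentered at a random cell, is tight. Apply (a) along subsequences. Once the $j$ lineages have merged, the differences of their positions do not depend on the initial measure. Letting $s\to\infty$ completes the proof. ∎

Thus the distance between typical cells stops growing once the quiescent state is established. The limit law has mean square $4\lambda^2=\Omega\log\Omega/\pi$, which is $\log\Omega$ times the value for a full disc of Ω cells.

### 5.2 The transition line α = 1/2

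Let $\Psi(y)=\frac12y(y-1)+\Gamma y$, and let β be the positive root of $\Psi(\beta)=1$. Put $a_0=1$ and $a_j=a_{j-1}/(\Psi(\beta+j)-1)$.

**Theorem 2.** Fix $\alpha=1/2$ and $\Gamma>0$. Start from one cell, condition on reaching size $N$, and observe the tumor when it first does so. As $N\to\infty$, the vector $(X_2-X_1)/\lambda$ converges to the law with characteristic function

$$\chi(\xi)=\frac{\sum_{j\ge0}a_j|\xi|^{2j}/\Psi(\beta+j)}{\sum_{j\ge0}a_j|\xi|^{2j}}. \tag{15}$$

Moreover, $R_g/\lambda$ and $\operatorname{diam}(A)/\lambda$ are bounded away from 0 and ∞ in probability.

*Proof.* **The limit law.** Let $\mathcal G=\frac12\partial_x^2+(\Gamma/x)\partial_x$, and define

$$H_1(x)=\sum_ja_j|\xi|^{2j}x^{\beta+j},\qquad H_2(x)=-\sum_j\frac{a_j|\xi|^{2j}x^{\beta+j}}{\Psi(\beta+j)}.$$

These satisfy $\mathcal GH_1=(x^{-2}+|\xi|^2/x)H_1$ and $\mathcal GH_2=-H_1/x^2$.

Work in (C), starting from size $\lfloor x_0N\rfloor$ with $\delta<x_0<1$. Put $x=n/N$, $\phi(v)=e^{i\xi\cdot v/\lambda}$, $\hat\mu=A(\phi)/n$ and

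$$G=H_1(x)|\hat\mu|^2+H_2(x).$$

A flip at $v$ changes $x$ by $\sigma_v/N$ and $\hat\mu$ by $\sigma_v(\phi(v)-\hat\mu)/(n+\sigma_v)$. Since $\varepsilon=\Gamma/(Nx)+O(N^{-2})$, Taylor's formula and (2) give

$$LG=\frac B{N^2}\Big[|\hat\mu|^2\mathcal GH_1+\mathcal GH_2+\frac{H_1(1-|\hat\mu|^2)}{x^2}\Big]-\frac{|\xi|^2H_1|\hat\mu|^2}{\lambda^2}+O\Big(\frac{1+|B(\phi)-\hat\mu B|}{N^2}\Big).$$

By Lemma 6, the error integrates to $o(1)$, and $B/N^2$ may be replaced by $x/\lambda^2$. The main terms then cancel, so $EG_{T\wedge\zeta}=G_0+o(1)$.

The size leaves $(\delta N,N)$ after $O(N^2)$ steps on average. Lemma 6 therefore gives $P(\zeta>T)\le C/s_0+o(1)$, with $C$ independent of $s_0$. Hence $EG_\zeta=G_0+o(1)$. Since $G=O(x^\beta)$,

$$E\big[H_1(1)|\hat\mu_\zeta|^2+H_2(1);\ n_\zeta=N\big]=O(x_0^\beta)+o(1), \tag{16}$$

with an implied constant independent of δ.

The size chain has a scale function Φ with $\Phi(0)=0$ and

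$$\Phi(n+1)-\Phi(n)=\prod_{i=1}^n\frac i{i+2\Gamma}\asymp(n+1)^{-2\Gamma}.$$

From $\lfloor x_0N\rfloor$, it therefore reaches $N$ with probability at least $cx_0^{(1-2\Gamma)_+}$ for large $N$. The probability of doing so only after a visit to $\lfloor\delta N\rfloor$ vanishes as $N\to\infty$ and then $\delta\to0$.

Every path from 1 to $N$ passes through $\lfloor x_0N\rfloor$. Apply (16) at the first passage and divide by the probability of reaching $N$. Since $\beta>(1-2\Gamma)_+$, letting $x_0\to0$ gives $E|\hat\mu|^2\to-H_2(1)/H_1(1)$ under the conditioning. This is (15).

**Lower bounds.** Since $\chi(\xi)\to0$ as $|\xi|\to\infty$, the limit law has no atom at 0. On the event $R_g\le\omega\lambda$, Markov's inequality gives $|X_1-X_2|\le2\omega\lambda$ with conditional probability at least 1/2. So this event has small probability when ω is small. The diameter is at least $R_g$.

**Upper bounds.** The conditioned process follows the bond rule with division probability $g(n)\Phi(n+1)/\Phi(n)$. Its bias lies in $[0,C/n]$. Cut its path into stages, each starting at a size $m=2^j$ and ending at $m/2$, $2m$ or $N$.

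Over $k$ steps of a stage, the likelihood ratio with respect to the neutral model has second moment at most $(1+C/m^2)^k$. A stage lasts more than $k$ steps with probability at most $Ce^{-ck/m^2}$. Apply Cauchy–Schwarz and optimize $k$. An event within one stage that has neutral probability $P$ then has probability at most $CP^{c_1}$, for some $c_1>0$.

Holmes and Perkins [14] proved that the planar voter model from one cell ever reaches distance $r\ge2$ with probability $O(\log r/r^2)$. By additivity, the bound for $m$ cells is $m$ times larger. For $K\ge2$, a stage therefore extends the tumor by more than $K\lambda(m/N)^{1/4}$ with probability at most $C\big((m/N)^{1/2}/K\big)^{c_1}$.

Each stage ends upward with probability at least 1/3. From $2m<N$, the conditioned chain reaches $N$ before $m$ with probability

$$\frac{1-\Phi(m)/\Phi(2m)}{1-\Phi(m)/\Phi(N)}\ge\frac c{\log(2N/m)}.$$

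So the mean number of stages starting at $m$ is $O(\log(2N/m))$.

Summing over dyadic $m$, the probability that some stage exceeds its allowance is $O(K^{-c_1})$. The allowances have total mean $O(K\lambda)$. Hence the diameter divided by λ is tight, and so is $R_g/\lambda$. ∎

Expanding (15) at 0 shows that the limit law has mean square

$$\frac8{3+\sqrt{(2\Gamma-1)^2+8}}.$$

Thus Γ affects the amplitude, but not the exponent.

### 5.3 Unlimited growth

This case reduces to the known shape theorem.

**Proposition 3.** For $\alpha<1/2$, on survival, $A/\sqrt n$ converges almost surely to the Bramson–Griffeath shape for $\kappa=(1-\alpha)/\alpha$, normalized to unit area. In particular, $R_g^2/n$ converges to a constant.

*Proof.* We have $g(n)\ge1-\alpha>1/2$, so the size grows linearly in the number of steps on survival. Hence $\sum_k(g(n_k)-(1-\alpha))^2\le C\sum_kn_k^{-2}$ is almost surely finite, the sum being over steps before extinction.

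By the Kabanov–Liptser–Shiryaev criterion [15], the law of the sequence of patterns is absolutely continuous with respect to that of the WB model with this κ. The almost sure shape theorem of [2] therefore carries over. ∎

**Table 1.** Summary for the bond rule. The interface entries are time averages.

| Phase | Length scale | Quantities controlled | Interfacial bonds |
|---|---|---|---|
| α < 1/2 | $\sqrt n$ | limit shape, $R_g$ | not treated |
| α = 1/2 | $\sqrt{n\log n}$ | pair law, $R_g$, diameter | $4\pi n/\log n$ |
| α > 1/2 | $\sqrt{\Omega\log\Omega}$ | all finite samples | $4\pi\Omega/\log\Omega$ |

## 6. Conclusions

We have determined the spatial scale of the extended WB model in its three phases. The feedback that makes the tumor quiescent is far stronger than the perturbations covered by earlier planar limit theorems, yet in the limit its only effect is to fix the mass. The quiescent tumor is a wandering Fleming–Viot cloud, whose density and active fraction are both of order $1/\log\Omega$. On the transition line the exponent is ν = 1/2 for every Γ, and the pattern misses compactness by one logarithm.

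Two questions remain open. For α > 1/2, Theorem 1 describes typical cells and implies that $R_g$ is at least of order λ, but it does not exclude a few remote cells that would make $R_g$ larger. Also, our proofs rely on the voter duality of the bond rule, so they do not decide the exponents of the cell-based variant simulated in [4].

## References

[1] T. Williams, R. Bjerknes, Nature 236 (1972) 19.

[2] M. Bramson, D. Griffeath, Ann. Probab. 9 (1981) 173; Math. Proc. Cambridge Philos. Soc. 88 (1980) 339.

[3] J. T. Cox, R. Durrett, E. A. Perkins, Ann. Probab. 28 (2000) 185.

[4] S. C. Ferreira Junior, *Williams and Bjerknes model with growth limitation*, arXiv preprint (November 2001).

[5] J. T. Cox, M. Merle, E. A. Perkins, Electron. J. Probab. 15 (2010) 1190.

[6] J. T. Cox, E. A. Perkins, *A complete convergence theorem for the q-voter model and other voter model perturbations in two dimensions*, arXiv:2310.00812.

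[7] A. Etheridge, P. March, Probab. Theory Related Fields 89 (1991) 141.

[8] E. A. Perkins, in *Seminar on Stochastic Processes 1991*, Birkhäuser, 1992.

[9] A. Gupta, *The Fleming–Viot limit of an interacting spatial population with fast density regulation*, arXiv:1204.2909.

[10] T. M. Liggett, *Interacting Particle Systems*, Springer, 1985.

[11] G. C. Papanicolaou, D. Stroock, S. R. S. Varadhan, *Martingale approach to some limit theorems*, Duke Univ. Math. Series III, 1977.

[12] D. A. Dawson, K. J. Hochberg, Ann. Probab. 10 (1982) 554.

[13] A. M. Etheridge, *An Introduction to Superprocesses*, American Mathematical Society, 2000.

[14] M. Holmes, E. A. Perkins, *On the range of lattice models in high dimensions*, Probab. Theory Related Fields 176 (2020); arXiv:1806.08497.

[15] A. N. Shiryaev, *Probability*, 2nd ed., Springer, 1996, Chapter VII, §6.
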